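\documentclass[11pt, letterpaper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{frontmatter}
\title{On the Complexity of Bell Nonlocality for Two Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Deciding whether a table of correlations has a local hidden variable model is $\NP$-complete, but the known reductions do not bound the dimension of a quantum system that produces the table. We show that the problem is hard in the smallest dimension in which nonlocality occurs. First, we prove that Bell locality is strongly $\NP$-complete for \textit{projective} measurements on a \textit{pure two-qubit} state, where both the state and the measurements are given. Hardness persists under an inverse polynomial gap. Hence, unless $\mathrm{P}=\NP$, the noise tolerance of two-qubit nonlocality has no fully polynomial approximation scheme, although that of steering does. Second, we consider \textit{possibilistic} locality, whose complexity for quantum tables was left open by Simmons. We prove that it is $\NP$-complete on a fixed partially entangled two-qubit state, with two outcomes on one side and at most three on the other.
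\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Several hard problems in quantum information become tractable once the dimension of the system is fixed. Separability is $\NP$-hard in general~\cite{Gurvits}, whereas for two qubits it is decided by the partial transpose~\cite{Horodecki}. Steering is a less immediate example, because the number of measurements can still grow. Its standard semidefinite formulation has exponential size. Nevertheless, in any fixed dimension, the robustness of steering to noise can be approximated within $\nu$ in time polynomial in $1/\nu$ and the number of measurements~\cite{Porto}.

This note asks whether \textit{Bell nonlocality}~\cite{Bell,Brunner} behaves in the same way. Two parties, Alice and Bob, share a state, and each chooses a measurement from a finite list. The resulting table of joint probabilities is called a \textit{behavior}. It is \textit{local} if shared randomness alone can reproduce it.

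The case of two qubits and many measurements is of direct computational interest. For example, bounds on the noise tolerance of entangled qubits are obtained by solving large instances of this membership problem~\cite{Brierley,Designolle}. The methods used there rely on a subroutine for an $\NP$-hard optimization problem. However, a two-qubit behavior with $m$ measurements per party is a matrix of rank at most four, described by $O(m)$ parameters instead of $\Theta(m^2)$. One may therefore hope for an efficient algorithm that exploits this structure. We show that none exists unless $\mathrm{P}=\NP$, first for probabilities and then for possibilities; see Table~\ref{tab:results}.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Question & Arbitrary tables & Two qubits\\
\midrule
Bell locality, two outcomes & $\NP$-complete~\cite{AIIS} & \textbf{Strongly NP-complete} (Theorem~\ref{thm:loc})\\
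Possibilistic locality, two outcomes & $\mathrm{P}$~\cite{MF} & $\mathrm{P}$~\cite{MF}\\
Possibilistic locality, two and three outcomes & $\NP$-complete~\cite{Simmons} & \textbf{NP-complete} (Theorem~\ref{thm:poss})\\
\bottomrule
\end{tabular}
\caption{Complexity of locality with an unrestricted number of measurements. The entries in bold are proved here.}
\label{tab:results}
\end{table}

\subsection{Bell Locality}
Up to local unitaries, every pure two-qubit state has the form
\[
\psi_\eps=\frac{|00\rangle+\eps|11\rangle}{\sqrt{1+\eps^2}},\qquad 0\le\eps\le1.
\]
We consider the following problem:
\begin{itemize}
\item[] [\textbf{LOC}]: Given a rational $\eps\in[0,1]$ and two lists of projective qubit measurements, specified by vectors in $\mathbb{Q}(\ii)^2$, is the behavior that they produce on $\psi_\eps$ local?
\end{itemize}

Pitowsky~\cite{Pitowsky} proved that membership in correlation polytopes is $\NP$-complete; see~\cite{AD,Caprara} for the related cones. Avis, Imai, Ito and Sasaki~\cite[Theorem~6.1]{AIIS} obtained the same conclusion, under Turing reductions, for two parties with two outcomes. Their instances are arbitrary tables. On the other hand, Montina and Wolf~\cite{MW} observed polynomial running times on all the physically motivated instances that they tested. We are not aware of an earlier hardness result in any fixed dimension. Our results for [\textbf{LOC}] are as follows:
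\begin{itemize}
\item The problem is strongly $\NP$-complete under many-one reductions.
\item For every fixed $\gamma>0$, it is $\NP$-hard to distinguish local behaviors from those at distance more than $m^{-\gamma}$ from all local ones. In contrast, any constant accuracy is attainable in polynomial time.
\end{itemize}

The proof conditions on one rare outcome of Bob. For a weakly entangled state, locality then amounts to the existence of an $\ell_1$-metric on a planar point set, with upper and lower bounds given by squared Euclidean distances. No bound links two measurements of the same party. This allows two paths of constraints to cross, so that an arbitrary graph can be drawn on the Bloch sphere. Weak entanglement and rare outcomes are familiar from the work of Eberhard~\cite{Eberhard} and Hardy~\cite{Hardy}. The fact that a dense chain of measurements forces outcomes to agree underlies the chained Bell inequalities~\cite{BC}.

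\subsection{Possibilistic Locality}
Hardy's argument~\cite{Hardy} uses only the information of which joint outcomes are \textit{possible}, that is, have positive probability. Call an assignment of one outcome to every measurement \textit{admissible} if each pair of outcomes that it selects for Alice and Bob is possible. A behavior is \textit{possibilistically local} if every possible joint outcome extends to an admissible assignment. For a fixed rational $\eps\in[0,1]$, we consider the following problem:
\begin{itemize}
\item[] [\textbf{POSS}$_\eps$]: Given projective qubit measurements for Alice and qubit POVMs with at most three outcomes for Bob, all with entries in $\mathbb{Q}(\ii)$, is their behavior on $\psi_\eps$ possibilistically local?
\end{itemize}

For arbitrary tables, possibilistic locality is in $\mathrm{P}$ with two outcomes~\cite{MF} and is $\NP$-complete with three~\cite{AGK}. Simmons~\cite{Simmons} showed that three outcomes on one side suffice for hardness. He also explained how certain clauses can be realized on two qubits, but left open whether any of these problems remains hard for quantum tables. Using his encoding of clauses, we prove that [\textbf{POSS}$_\eps$] is $\NP$-complete for $0<\eps<1$. For $\eps\in\{0,1\}$ it is trivial.

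Section~\ref{sec:model} sets up [\textbf{LOC}] and its conditional form. Sections~\ref{sec:approx} and~\ref{sec:hard} contain the approximation and hardness results. Section~\ref{sec:poss} treats [\textbf{POSS}$_\eps$], and Section~\ref{sec:conclusion} lists open questions.

\textbf{Notation.} We identify $\mathbb{C}$ with $\mathbb{R}^2$ and write $\ii$ for the imaginary unit. A POVM is a finite family of positive semidefinite matrices, called effects, that sum to the identity. A \textit{cut metric} on a finite set is a function $d(v,w)=\sum_S\lambda_S|\mathbf{1}_S(v)-\mathbf{1}_S(w)|$, where $S$ ranges over the subsets and $\lambda_S\ge0$. The \textit{weight} of this representation is $\sum_S\lambda_S$. Cut metrics satisfy the triangle inequality. For any events $U_v$ in a probability space, $\mu(U_v\triangle U_w)$ is a cut metric.

\section{Complexity of Bell Locality}
\subsection{Problem Definition and Conditional Reformulation}\label{sec:model}
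We identify a two-outcome measurement with one of its outcomes, written $A_i$ for Alice and $B_j$ for Bob. A behavior $p$ is determined by the numbers $p(A_i)$, $p(B_j)$ and $p(A_i\cap B_j)$. It is local if and only if there are events with these probabilities in a single probability space~\cite{Fine}. The local behaviors form a polytope. Let $\Delta(p)$ be the distance from $p$ to this polytope, in the maximum norm over all joint probabilities. Let $m$ be the larger of the two numbers of measurements.

Suppose that Bob has a distinguished measurement $B_*$ with $\beta:=p(B_*)>0$, and let $B_j$ range over his other measurements. A \textit{conditional model} for $p$ is a probability space with events $E_i$ and $C_j$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:cond}
\mu(E_i)=\frac{p(A_i\cap B_*)}{\beta},\qquad
\mu(E_i\cap C_j)\le\frac{p(A_i\cap B_j)}{\beta},\qquad
\mu(E_i\setminus C_j)\le\frac{p(A_i\setminus B_j)}{\beta}.
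\end{equation}
When Alice's events and $B_*$ are rare, these inequalities can replace the equations that define locality.

\begin{lemma}\label{lem:cond}
A local behavior has a conditional model. The converse holds if
\begin{equation}\label{eq:rare}
\beta+\sum_i p(A_i)\le\min\{p(B_j),\,1-p(B_j)\}\qquad\text{for all }j.
\end{equation}
\end{lemma}
\begin{proof}
For the first claim, condition a local model on $B_*$.

For the converse, we build a probability space from disjoint cells. The first cell is the conditional model, scaled to mass $\beta$. It is the event $B_*$, and on it we put $A_i=E_i$ and $B_j=C_j$.

Next, for each $i$, we add an interval of mass $p(A_i)-\beta\mu(E_i)$, on which $A_i$ occurs and no other event of Alice does. For every $j$, this mass equals
\[
\bigl[p(A_i\cap B_j)-\beta\mu(E_i\cap C_j)\bigr]+\bigl[p(A_i\setminus B_j)-\beta\mu(E_i\setminus C_j)\bigr].
\]
Both terms are nonnegative by~\eqref{eq:cond}. We let $B_j$ occur on a subinterval whose mass is the first term. All probabilities that involve $A_i$ or $B_*$ are now correct.

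The mass $\omega$ used so far is at most the left-hand side of~\eqref{eq:rare}. We add a last interval of mass $1-\omega$, on which neither $B_*$ nor any $A_i$ occurs. The mass that $B_j$ still lacks lies between $p(B_j)-\omega\ge0$ and $p(B_j)\le1-\omega$, so it fits in this interval.
\end{proof}

\subsection{Polynomial-Time Approximability}\label{sec:approx}
A standard covering argument shows what fixed dimension does provide.

\begin{proposition}\label{prop:approx}
For an instance of {\upshape[\textbf{LOC}]} and a rational $\nu\in(0,1)$, the value $\Delta(p)$ can be computed within additive error $\nu$ in time $2^{O(\nu^{-2})}$ times a polynomial in the input size.
\end{proposition}
\begin{proof}
For each party, greedily select a maximal family of the given projectors whose pairwise distances in operator norm exceed $\nu/2$. Rank-one qubit projectors form a two-dimensional sphere, so the family has $O(\nu^{-2})$ members. For the restriction $p'$ of $p$ to these families, $\Delta(p')$ is the value of a linear program with $2^{O(\nu^{-2})}$ variables. Clearly $\Delta(p')\le\Delta(p)$. Answering each measurement as its nearest selected one gives $\Delta(p)\le\Delta(p')+\nu$.
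\end{proof}

\subsection{\textit{NP}-Hardness Result}\label{sec:hard}
We reduce from 3-colorability, which is $\NP$-complete~\cite{GJ}. Lemma~\ref{lem:triples} expresses colorability through cut metrics that are close to a line. Lemma~\ref{lem:wires} draws the resulting constraints in the plane, and Theorem~\ref{thm:loc} turns the drawing into measurements.

Let $\Gamma$ be a graph with a nonempty, linearly ordered vertex set. We use positions $1,\dots,N$. Positions $1,2,3$ are followed by five consecutive positions $x_v<y_v<z_v<t_v<f_v$ for each vertex $v$, in the order of the vertices. Let $\mathcal{T}$ consist of the increasing triples
\begin{align}
&(1,2,t_v),\quad(2,3,f_v)&&\text{for each vertex }v,\label{eq:T1}\\
&(x_v,y_v,z_v)&&\text{for each vertex }v,\label{eq:T2}\\
&(x_u,f_u,x_v),\quad(y_u,t_u,y_v),\quad(z_u,f_u,z_v)&&\text{for each edge }uv\text{ with }u<v.\label{eq:T3}
\end{align}
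A vector $\xi\in\{0,1\}^N$ \textit{alternates} on a triple if it takes the values $(0,1,0)$ or $(1,0,1)$ there. It is a \textit{solution} if $(\xi_1,\xi_2,\xi_3)=(0,1,0)$ and it alternates on no triple of $\mathcal{T}$.

Let $\mathcal{E}$ consist of $\{1,3\}$ and all pairs contained in a triple of $\mathcal{T}$, and put $n:=|\mathcal{E}|$. The outer pairs of the triples are distinct from each other and from $\{1,3\}$, so $|\mathcal{T}|<n$. Define $q:\mathcal{E}\to\{0,1,2,3\}$ by
\[
q_{12}=q_{23}=q_{1t_v}=q_{2f_v}=3,\qquad q_{13}=q_{2t_v}=q_{3f_v}=0,
\]
and by $q_{ij}=q_{jk}=1$ and $q_{ik}=2$ for each triple $(i,j,k)$ in \eqref{eq:T2}--\eqref{eq:T3}.

\begin{lemma}\label{lem:triples}
\begin{itemize}
\item[\upshape(a)] If $\Gamma$ is 3-colorable, there are three solutions such that, for every $\{i,j\}\in\mathcal{E}$, exactly $q_{ij}$ of them have $\xi_i\ne\xi_j$.
\item[\upshape(b)] If a solution exists, then $\Gamma$ is 3-colorable.
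\item[\upshape(c)] Suppose that a cut metric $d$ and reals $\pi_1,\dots,\pi_N$ satisfy $|d(i,j)-(\pi_j-\pi_i)-q_{ij}|\le1/n$ for all $\{i,j\}\in\mathcal{E}$ with $i<j$. Then a solution exists.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Given a proper coloring, put $(\xi_1,\xi_2,\xi_3)=(0,1,0)$, $\xi_{t_v}=1$ and $\xi_{f_v}=0$. Let $(\xi_{x_v},\xi_{y_v},\xi_{z_v})$ be $(1,1,0)$, $(0,0,0)$ or $(0,1,1)$ if $v$ has the first, second or third color, respectively. This is a solution. Under the three cyclic shifts of the colors, every vertex takes each color once, and adjacent vertices never share a color. Counting disagreements gives the values $q_{ij}$.

(b) The triples~\eqref{eq:T1} force $\xi_{t_v}=1$ and $\xi_{f_v}=0$. By~\eqref{eq:T2}, at least one of the conditions $\xi_{x_v}=1$, $\xi_{y_v}=0$, $\xi_{z_v}=1$ holds, and we color $v$ by the first that does. By~\eqref{eq:T3}, no condition holds at both ends of an edge.

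(c) The \textit{defect} $d(i,j)+d(j,k)-d(i,k)$ is twice the total weight of the cuts that alternate on $(i,j,k)$. The terms $\pi_i$ cancel in this expression. Hence the defect of $(1,2,3)$ is at least $6-3/n$, while the defects over $\mathcal{T}$ sum to at most $3|\mathcal{T}|/n<3$. Some cut therefore alternates on $(1,2,3)$ and on no triple of $\mathcal{T}$. This cut or its complement is a solution.
\end{proof}

A \textit{wire system of size $M$} consists of at most $M$ nondegenerate segments and isolated points, called \textit{dots}, in the annulus $1\le|x|\le M$. Segments meet only at common endpoints. All endpoints and dots belong to $M^{-1}\mathbb{Z}^2$. The connected components of the union of the segments are the \textit{wires}, and a \textit{part} is a wire or a dot. Put
\[
\Phi(x,y):=|x-y|^2-|x|^2.
\]
In the next lemma, $V$ ranges over the parts, $W$ over the wires, $x$ over $V$, and $y$ over $W$. In particular, no condition is imposed on a pair of dots.

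\begin{lemma}\label{lem:wires}
From $\Gamma$ one can construct in polynomial time a wire system of size $M\ge16$, where $M$ is an integer bounded by a polynomial in the size of $\Gamma$, with the following properties.
\begin{itemize}
\item[\upshape(a)] If $\Gamma$ is 3-colorable, some cut metric $d$ on the parts has weight at most $M$ and satisfies
\begin{equation}\label{eq:yes}
\Phi(x,y)+1/M\le d(V,W)\le|x-y|^2\qquad\text{for all }V,W,x,y.
\end{equation}
\item[\upshape(b)] The graph $\Gamma$ is 3-colorable if some cut metric $d$ on the parts satisfies
\begin{equation}\label{eq:no}
\Phi(x,y)-1/M\le d(V,W)\le|x-y|^2+1/M\qquad\text{for all }V,W,x,y.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We draw one \textit{lane} from left to right for each $e\in\mathcal{E}$. The upper bounds will limit the growth of $d$ along the lane. The lower bound between its two ends will force these upper bounds to be almost tight.

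\smallskip
\textit{Lanes.} The lanes start in $n$ rows, in any order, and go through a sequence of steps. A \textit{swap} exchanges the lanes in two adjacent rows. For $i=1,\dots,N$, we use at most $n^2$ swaps to bring the lanes $e\ni i$ into consecutive rows, and then devote one step, numbered $s_i$, to \textit{joining} them. Finally, at most $n^2$ swaps put the lanes in the reverse of their initial order. Let $T$ be the number of steps, and set
\[
D:=200T,\qquad H:=nD,\qquad R:=H^3,\qquad M:=4H^4.
\]
Row $r\in\{1,\dots,n\}$ is the horizontal segment at height $(2r-n-1)D$ between the abscissae $R$ and $2R$. Step $s$ is centered at the abscissa $R_s:=R+12Ds$. A join is a vertical segment at $R_s$ that connects the rows concerned. For a swap, we replace the portions of the two rows over $[R_s-D,R_s+D]$ by the diagonals of the square that they span. So far the drawing is a plane graph whose edges are sides and diagonals of cells of the grid $D\mathbb{Z}^2$.

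\smallskip
\textit{Crossings.} Take the center of a swap as the origin. We detach the four edges that meet there and move their inner endpoints to $(-6,-4)$, $(4,2)$, $(-4,2)$ and $(6,-4)$. Call these four arms SW, NE, NW and SE, according to their directions. We add two dots, $P=(-2,0)$ and $P'=(2,0)$. The rising lane passes through SW, $P$, NE, and the falling lane through NW, $P'$, SE; see Figure~\ref{fig:cross}. We say that the rising lane has two \textit{links} here, of lengths $32$ and $40$, and the falling lane has two links of lengths $40$ and $32$. These lengths are the squared distances between the dots and the corresponding endpoints.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.32]
\draw[very thick] (-9,-7)--(-6,-4) (4,2)--(7,5) (-7,5)--(-4,2) (6,-4)--(9,-7);
\draw[dashed] (-6,-4)--(-2,0)--(4,2) (-4,2)--(2,0)--(6,-4);
\fill (-2,0) circle (0.25) (2,0) circle (0.25);
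\node[left] at (-2.6,0) {\small $P$: $-20$};
\node[right] at (2.6,0) {\small $P'$: $20$};
\node[left] at (-7.8,-5) {\small SW: $-52$};
\node[right] at (7.8,-5) {\small SE: $52$};
\node[left] at (-6.3,3.5) {\small NW: $-20$};
\node[right] at (6.3,3.5) {\small NE: $20$};
\end{tikzpicture}
\caption{A crossing. Solid segments belong to wires. Dashed segments indicate links and are not part of the wire system. The numbers are the potentials used in the proof of (a), relative to the middle of the step.}
\label{fig:cross}
\end{figure}

\smallskip
\textit{Gaps.} To insert $k$ \textit{gaps} in a row at the abscissa $a$, we delete the open intervals $(a+2j-1,\,a+2j)$, $1\le j\le k$. Each gap is a link of length $1$. In step $s$ we insert gaps at both abscissae $R_s-4D$ and $R_s+4D$:
\begin{itemize}
\item $52$ gaps at each of them in every row that does not take part in a swap in this step;
\item $32$ gaps at each of them in the upper row of a swap, and none in its lower row.
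\end{itemize}
In addition, on the lane $e=\{i,j\}$ with $i<j$, we lengthen the group at $R_{s_i}+4D$ by $q_e$ \textit{extra} gaps. Each group has at most $55$ gaps, so it lies inside a single grid edge.

Apart from the extra gaps, the links of every lane have total length $52+52=32+40+32=104$ in every step. Thus the links of lane $e$ have total length
\[
\ell_e:=104T+q_e\le107T.
\]

\smallskip
\textit{Ends.} Put $g_e:=\ell_e-2/H$. If lane $e$ starts at height $z$, then it ends at height $-z$. We move its two ends horizontally, each by less than $1$, to
\[
a_e:=\Bigl(R+\frac{z^2-g_e}{4R},\;z\Bigr),\qquad b_e:=\Bigl(2R-\frac{z^2}{R},\;-z\Bigr).
\]
This completes the construction. All coordinates are multiples of $1/M$, and the result is a wire system of size $M$.

The ends are placed so that a perfect square singles out one index among many. The same device selects a variable in the fixed-dimensional reduction of Ketkov and Prokopyev~\cite[Lemma~1]{KP}. Namely, for $x=(x_1,x_2)$ and $y=(y_1,y_2)$ we have
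\begin{equation}\label{eq:Phi}
\Phi(x,y)=-y_1(2x_1-y_1)+y_2^2-2x_2y_2 .
\end{equation}
If $a_e$ has height $z$ and $b_{e'}$ has height $w$, substitution gives
\[
\Phi(a_e,b_{e'})=g_e-(z+w)^2+\frac{w^2(2w^2+z^2-g_e)}{2R^2}.
\]
Since $|z|,|w|<H$, the last term has absolute value at most $1/H$. Moreover, $z+w=0$ if $e'=e$, and $|z+w|\ge2D$ otherwise. Hence
\begin{equation}\label{eq:ends}
\ell_e-3/H\le\Phi(a_e,b_e)\le\ell_e-1/H,\qquad\Phi(a_e,b_{e'})\le-1\quad(e'\ne e).
\end{equation}

\smallskip
\textit{Proof of (b).} Let $J_i$ be the wire that contains the join of $i$, and put $\pi_i:=104s_i-52$. Fix $e=\{i,j\}$ with $i<j$, and let $V_e$ and $W_e$ be the wires that contain $a_e$ and $b_e$. The three stretches of the lane between $V_e$, $J_i$, $J_j$ and $W_e$ have total link lengths
\[
\pi_i,\qquad\pi_j-\pi_i+q_e,\qquad104T-\pi_j.
\]
At least one end of every link is on a wire. By~\eqref{eq:no}, the value of $d$ across a link is therefore at most its length plus $1/M$. The lane has at most $107T$ links. On the other hand, $d(V_e,W_e)\ge\ell_e-3/H-1/M$ by \eqref{eq:no} and~\eqref{eq:ends}. The triangle inequality yields
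\[
|d(J_i,J_j)-(\pi_j-\pi_i)-q_e|\le\frac3H+\frac{107T+1}{M}\le\frac1n .
\]
Parts (c) and (b) of Lemma~\ref{lem:triples} now show that $\Gamma$ is 3-colorable.

\smallskip
\textit{Proof of (a).} Let $\mathbf{b}_i\in\{0,1\}^3$ list the values at position $i$ of the three solutions in Lemma~\ref{lem:triples}(a). We label the pieces of each lane by vectors in $\mathbb{Z}\times\{0,1\}^3$, whose first coordinate we call the \textit{potential}. Lane $e=\{i,j\}$, $i<j$, starts with the label $(0,\mathbf{b}_i)$. Each extra gap flips one of the $q_e$ bits in which $\mathbf{b}_i$ and $\mathbf{b}_j$ differ. Every other link increases the potential by its length.

All pieces that meet the join of $i$ receive the label $(\pi_i,\mathbf{b}_i)$, so each part has a single label. Let $d$ be the $\ell_1$-distance between labels. It is a sum of $104T+3$ threshold cuts, and so it has weight at most $M$.

We first check the lower bound in~\eqref{eq:yes}. All abscissae lie in $[R-1,2R]$. If $x_1\ge R+1$ or $y_1\le2R-3$, then $2x_1-y_1\ge1$, and \eqref{eq:Phi} gives $\Phi(x,y)\le-(R-1)+3H^2\le-1$. Otherwise $x$ is on the first edge of a lane $e$, and $y$ is on the last edge of a lane $e'$. There $\Phi$ decreases in $x_1$ and increases in $y_1$, so $\Phi(x,y)\le\Phi(a_e,b_{e'})$. Since $d(V_e,W_e)=\ell_e$, the bound follows from~\eqref{eq:ends}.

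It remains to check the upper bound. If $|x-y|\ge D/2$, it holds because $d\le104T+3\le D^2/4$. Suppose that $|x-y|<D/2$. Two edges of the original plane graph without a common node are at distance at least $D/\sqrt2$. We have moved points by less than $8$, where a dot counts as a displaced copy of the center of its swap. As $D/\sqrt2-16\ge D/2$, the points $x$ and $y$ come from edges that coincide or share a node.

Call a node \textit{special} if it is the center of a swap or a point at which gaps were inserted. If neither edge ends in a special node, then $V=W$ and $d(V,W)=0$. Otherwise both points are within two edges of one special node. Special nodes are at least four edges away from each other and from the joins, so only two cases remain.

In the first case, $x$ and $y$ lie on one row and are separated by $k\ge0$ gaps of one group. Then $d(V,W)\le k\le k^2\le|x-y|^2$.

In the second case, both points belong to one crossing. Each arm, together with the next edge, lies in the closed axis-parallel quadrant that has its corner at the inner endpoint and opens away from the center. The potentials relative to $104s-52$ are shown in Figure~\ref{fig:cross}. Up to reflection in the vertical axis, the following table lists all pairs other than $\{P,P'\}$. Distances are measured between the quadrants and dots.
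\begin{center}\small
\begin{tabular}{@{}lcccccccc@{}}
\toprule
&\multicolumn{3}{c}{Same lane}&\multicolumn{5}{c}{Different lanes}\\
\cmidrule(lr){2-4}\cmidrule(l){5-9}
&SW,\,$P$&$P$,\,NE&SW,\,NE&$P$,\,NW&$P$,\,SE&SW,\,NW&SW,\,SE&NW,\,NE\\
\midrule
Squared distance&32&40&136&8&80&36&144&64\\
Potential difference&32&40&72&0&72&32&104&40\\
\bottomrule
\end{tabular}
\end{center}
On the same lane the three bits agree, so $d$ equals the potential difference. On different lanes they add at most $3$, and the table leaves a margin of at least $4$. This proves~\eqref{eq:yes}.
\end{proof}

\begin{theorem}\label{thm:loc}
Problem {\upshape[\textbf{LOC}]} is strongly $\NP$-complete. Moreover, for every fixed $\gamma>0$, it is $\NP$-hard to distinguish instances with $\Delta(p)=0$ from instances with $\Delta(p)>m^{-\gamma}$.
\end{theorem}
\begin{proof}
The behavior is rational and can be computed in polynomial time. If it is local, then by Carath\'eodory's theorem it is a convex combination of $O(m^2)$ deterministic behaviors. Given these behaviors, the weights can be found by linear programming. Hence [\textbf{LOC}] is in $\NP$.

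For hardness, take the wire system of Lemma~\ref{lem:wires} and put
\[
\kappa:=M^{-3},\qquad h:=M^{-10},\qquad\delta:=M^{-35},\qquad\eps:=M^{-42}.
\]
We construct a behavior $p$ on $\psi_\eps$ that is local if $\Gamma$ is 3-colorable and has $\Delta(p)>\eps^3$ otherwise.

\smallskip
\textit{Sample points.} Divide every segment into $2M^{11}$ equal pieces, each of length at most $h$, and number the division points from $0$ to $2M^{11}$. Let $Y$ be the set of even division points. Let $X$ consist of the odd division points and the dots. The two sets are disjoint subsets of $(2M^{12})^{-1}\mathbb{Z}^2$, so
\begin{equation}\label{eq:sep}
|x-y|\ge\tfrac12M^{-12}\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}

\smallskip
\textit{Measurements.} For $\sigma,u\in\mathbb{C}$, let $A_\sigma$, $B_u$ and $B_*$ be the rank-one projectors given, after normalization, by
\[
\eps\sigma\langle0|+\langle1|,\qquad\langle0|-u\langle1|,\qquad\eps\langle0|+\langle1|,
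\]
respectively. Write $\sigma^\circ:=-1/\bar\sigma$. For each $x\in X$, Alice has the two measurements $A_{\kappa x}$ and $A_{(\kappa x)^\circ}$. Bob has $B_*$ and, for each $y\in Y$, the measurement $B_{\kappa y}$. The number of measurements and all numerators and denominators are bounded by a polynomial in $M$. Note that $M^{-3}\le|\kappa x|,|\kappa y|\le M^{-2}$. In particular, $|\sigma|\le M^3$ for every parameter $\sigma$ of Alice.

The Born rule gives $\beta=2\eps^2/(1+\eps^2)^2$ and
\begin{equation}\label{eq:born}
\frac{p(A_\sigma\cap B_*)}{\beta}=\frac12+\frac{\eps\operatorname{Re}\sigma}{1+\eps^2|\sigma|^2},\qquad
\frac{p(A_\sigma\cap B_u)}{\beta}=\theta_\sigma F(\sigma,u),\qquad
\frac{p(A_\sigma\setminus B_u)}{\beta}=\theta_\sigma G(\sigma,u),
\end{equation}
where
\[
\theta_\sigma:=\frac{1+\eps^2}{1+\eps^2|\sigma|^2},\qquad
F(\sigma,u):=\frac{|\sigma-u|^2}{2(1+|u|^2)},\qquad
G(\sigma,u):=\frac{|1+\sigma\bar u|^2}{2(1+|u|^2)}.
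\]
We have $F+G=(1+|\sigma|^2)/2$, $|\theta_\sigma-1|\le\eps^2M^6$ and $\eps|\sigma|\le M^{-39}$. Consequently, the three ratios in~\eqref{eq:born} are at most $M^6$, and
\begin{equation}\label{eq:ideal}
\text{they differ from }\tfrac12,\ F(\sigma,u)\text{ and }G(\sigma,u),\text{ respectively, by at most }\delta/2.
\end{equation}

For $\sigma=\kappa x$ and $u=\kappa y$, put $c=c(x,y):=|x-y|^2/(1+\kappa^2|y|^2)$. Then
\begin{gather}
(1-M^{-4})|x-y|^2\le c\le|x-y|^2,\label{eq:c}\\
F(\sigma,u)=\tfrac12\kappa^2c,\qquad G(\sigma,u)=\tfrac12-\tfrac12\kappa^2(c-|x|^2),\label{eq:FG}\\
F(\sigma^\circ,u)=G(\sigma,u)/|\sigma|^2,\qquad G(\sigma^\circ,u)=F(\sigma,u)/|\sigma|^2.\label{eq:star}
\end{gather}

Finally, condition~\eqref{eq:rare} holds. Alice has at most $2M^{12}$ measurements, each with $p(A_\sigma)\le2\eps^2M^6$, so the left-hand side is at most $6M^{18}\eps^2=6M^{-66}$. On the other hand,
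\[
p(B_u)=\frac{1+\eps^2|u|^2}{(1+\eps^2)(1+|u|^2)}\ge\frac14,\qquad
1-p(B_u)=\frac{|u|^2+\eps^2}{(1+\eps^2)(1+|u|^2)}\ge\frac{M^{-6}}4 .
\]

\smallskip
\textit{If $\Gamma$ is 3-colorable, then $p$ is local.} Let $d$ be the cut metric of Lemma~\ref{lem:wires}(a), with coefficients $\lambda_S$, and put $d':=(1-2M^{-4})d$. On the probability space $[0,1]$, choose a random set of parts as follows. Take $S$ with probability $\kappa^2(1-2M^{-4})\lambda_S$, and the empty set with the remaining probability; this is possible because $\kappa^2M\le1$. Then replace the set by its complement with probability $1/2$.

For $x\in X$, let $E_{\kappa x}$ be the event that the part of $x$ is in the set, and let $E_{(\kappa x)^\circ}$ be its complement. For $y\in Y$, let $C_{\kappa y}$ be the event that the wire of $y$ is not in the set. All these events have probability $1/2$.

Fix $x\in X$ and $y\in Y$, put $\sigma=\kappa x$ and $u=\kappa y$, and evaluate $d$ and $d'$ at the parts of $x$ and $y$. By symmetry under complementation,
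\begin{equation}\label{eq:model}
\mu(E_\sigma\cap C_u)=\mu(E_{\sigma^\circ}\setminus C_u)=\tfrac12\kappa^2d',\qquad
\mu(E_\sigma\setminus C_u)=\mu(E_{\sigma^\circ}\cap C_u)=\tfrac12-\tfrac12\kappa^2d'.
\end{equation}
From \eqref{eq:yes}, \eqref{eq:sep}, \eqref{eq:c} and $d\le M$ we obtain
\[
c-d'\ge M^{-4}|x-y|^2\ge\tfrac14M^{-28},\qquad
d'-(c-|x|^2)\ge M^{-1}-2M^{-3}\ge\tfrac14M^{-28}.
\]
Note that $\tfrac12\kappa^2\cdot\tfrac14M^{-28}=\tfrac18M^{-34}\ge2\delta$ and $|\sigma|\le1$. Hence \eqref{eq:FG}--\eqref{eq:model} give
\[
\mu(E_\tau\cap C_u)\le F(\tau,u)-2\delta,\qquad\mu(E_\tau\setminus C_u)\le G(\tau,u)-2\delta\qquad\text{for }\tau\in\{\sigma,\sigma^\circ\}.
\]
By~\eqref{eq:ideal}, we can change each $E_\tau$ on a set of measure at most $\delta/2$ so that the equation in~\eqref{eq:cond} holds. By~\eqref{eq:ideal} again, the inequalities in~\eqref{eq:cond} then hold as well. Lemma~\ref{lem:cond} shows that $p$ is local.

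\smallskip
\textit{If $\Delta(p)\le\eps^3$, then $\Gamma$ is 3-colorable.} Let $p'$ be a local behavior within $\eps^3$ of $p$. Then $|p'(B_*)-\beta|\le2\eps^3$ and $p'(B_*)\ge\eps^2$. When $p$ is replaced by $p'$, each ratio in~\eqref{eq:born} therefore changes by at most $\eps(1+2M^6)\le\delta/2$. By~\eqref{eq:ideal}, a conditional model for $p'$ satisfies
\begin{equation}\label{eq:approx}
|\mu(E_\sigma)-\tfrac12|\le\delta,\qquad\mu(E_\sigma\cap C_u)\le F(\sigma,u)+\delta,\qquad\mu(E_\sigma\setminus C_u)\le G(\sigma,u)+\delta
\end{equation}
for all parameters $\sigma$ of Alice and $u$ of Bob.

We first show that Bob's events are almost balanced. Given $y\in Y$, choose $x\in X$ with $|x-y|\le h$, and put $\sigma=\kappa x$ and $u=\kappa y$. By \eqref{eq:FG}, \eqref{eq:star} and $|x|\ge1$, both $F(\sigma,u)$ and $G(\sigma^\circ,u)$ are at most $h^2/2$. Moreover,
\[
\mu(E_{\sigma^\circ})-\mu(E_{\sigma^\circ}\setminus C_u)\le\mu(C_u)\le1-\mu(E_\sigma)+\mu(E_\sigma\cap C_u).
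\]
It follows that $|\mu(C_u)-\tfrac12|\le h^2/2+2\delta$.

Now let $U_x:=E_{\kappa x}$ for $x\in X$, and let $U_y$ be the complement of $C_{\kappa y}$ for $y\in Y$. Define a cut metric on $X\cup Y$ by $\rho(v,w):=\mu(U_v\triangle U_w)/\kappa^2$. For arbitrary $x\in X$ and $y\in Y$,
\[
\mu(U_x\triangle U_y)=2\mu(E_{\kappa x}\cap C_{\kappa y})+\mu(U_y)-\mu(U_x).
\]
Here $|\mu(U_y)-\mu(U_x)|\le h^2/2+3\delta$. Also, \eqref{eq:FG} and~\eqref{eq:approx} give
\[
\kappa^2(c-|x|^2)-4\delta\le2\mu(E_{\kappa x}\cap C_{\kappa y})\le\kappa^2c+2\delta .
\]
Since $h^2/2+7\delta\le h^2=\kappa^2M^{-14}$, we conclude that
\begin{equation}\label{eq:rho}
c(x,y)-|x|^2-M^{-14}\le\rho(x,y)\le c(x,y)+M^{-14}.
\end{equation}

In particular, consecutive division points are at $\rho$-distance at most $2M^{-14}$. There are at most $2M^{12}$ pieces, so any two sample points on one wire are at $\rho$-distance at most $4M^{-2}$. Choose one sample point in each part, and let $d$ be the restriction of $\rho$ to these points.

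Let $x$ lie in a part $V$ and $y$ on a wire $W$. Choose $x'\in X\cap V$ and $y'\in Y\cap W$ within $h$ of $x$ and $y$. Then $|d(V,W)-\rho(x',y')|\le8M^{-2}$. By~\eqref{eq:c}, $c(x',y')$ is within $4M^{-2}$ of $|x'-y'|^2$. Passing from $(x',y')$ to $(x,y)$ changes the squared distance and $\Phi$ by at most $10Mh$. Together with~\eqref{eq:rho}, the total error is at most
\[
12M^{-2}+M^{-14}+10M^{-9}\le1/M.
\]
Thus $d$ satisfies~\eqref{eq:no}, and $\Gamma$ is 3-colorable by Lemma~\ref{lem:wires}(b).

\smallskip
This proves strong $\NP$-hardness. Repeating a measurement does not change $\Delta(p)$. For fixed $\gamma$, polynomially many repetitions ensure that $m^{-\gamma}\le\eps^3$, which proves the second claim.
\end{proof}

The \textit{critical visibility} of $p$ is the largest $v\in[0,1]$ for which $vp+(1-v)p_0$ is local, where $p_0$ is the uniform behavior. For the measurements considered here, this mixture corresponds to adding white noise to the state.

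\begin{corollary}\label{cor:fptas}
Unless $\mathrm{P}=\NP$, neither $\Delta(p)$ nor the critical visibility of an instance of {\upshape[\textbf{LOC}]} can be approximated within additive error $\nu$ in time polynomial in the input size and $1/\nu$.
\end{corollary}
\begin{proof}
Local behaviors have critical visibility $1$. If $vp+(1-v)p_0$ is local, then $\Delta(p)\le1-v$. Hence either approximation, with $\nu=1/(3m)$, would decide the gap problem of Theorem~\ref{thm:loc} for $\gamma=1$.
\end{proof}

Corollary~\ref{cor:fptas} separates two-qubit nonlocality from steering, for which such a scheme exists~\cite{Porto}. Theorem~\ref{thm:loc} also limits what a catalogue of Bell inequalities can achieve. Unless $\NP=\mathrm{coNP}$, no family of inequalities with short, efficiently checkable proofs of validity detects every nonlocal two-qubit behavior.

\section{Complexity of Possibilistic Locality}\label{sec:poss}
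In this section the state is fixed. For $\eps>0$, every outcome of a projective measurement of Alice leaves Bob's qubit in a pure state. A joint outcome is impossible exactly when Bob's effect annihilates that state.

\subsection{Polynomial-Time Solvability}
We include the two extreme cases for completeness. The proof is a version of the hemisphere argument in~\cite{Simmons}.

\begin{proposition}\label{prop:poss}
For $\eps\in\{0,1\}$, every instance of {\upshape[\textbf{POSS}$_\eps$]} is possibilistically local.
\end{proposition}
\begin{proof}
For $\eps=0$ the state is a product, and the claim is immediate. For $\eps=1$, the two outcomes of a measurement of Alice leave Bob in states with opposite Bloch vectors. Fix a possible joint outcome, and let $\mathbf{r}$ be the Bloch vector of Bob's state. Bob's effect annihilates at most one pure state, with Bloch vector $\mathbf{r}_0\ne\mathbf{r}$. Choose a generic $\mathbf{n}\in\mathbb{R}^3$ with $\mathbf{n}\cdot\mathbf{r}>0$ and, if $\mathbf{r}_0$ exists, $\mathbf{n}\cdot\mathbf{r}_0<0$.

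Alice always selects the outcome whose Bloch vector has a positive inner product with $\mathbf{n}$. Bob keeps the given outcome. In each of his other POVMs, the traceless parts of the effects sum to zero. He can therefore select a nonzero effect whose traceless part, viewed as a vector in $\mathbb{R}^3$, has a nonnegative inner product with $\mathbf{n}$. None of Bob's selected effects annihilates a state selected by Alice.
\end{proof}

\subsection{\textit{NP}-Hardness Result}
As in~\cite{Simmons}, Alice's measurements represent variables and Bob's represent clauses. The geometry of a qubit permits only special clauses, but it does permit the ordered triples \eqref{eq:T2}--\eqref{eq:T3}.

\begin{theorem}\label{thm:poss}
For every fixed rational $\eps\in(0,1)$, problem {\upshape[\textbf{POSS}$_\eps$]} is $\NP$-complete, even if all measurements are real.
\end{theorem}
\begin{proof}
A certificate consists of one admissible assignment for each possible joint outcome, so the problem is in $\NP$. For hardness, we use the positions $1,\dots,N$ of Section~\ref{sec:hard}. Put
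\[
\tau_1:=1,\qquad\tau_2:=\tfrac12(\eps^{-2}+\eps^{-3}),\qquad\tau_3:=\eps^{-1},\qquad\tau_i:=\eps^{-3i}\quad(i\ge4).
\]
Alice's $i$-th measurement has the outcome $\xi_i=1$ along $(1,\tau_i)$ and the outcome $\xi_i=0$ along $(\tau_i,-1)$. We call these outcomes \textit{literals}. They leave Bob in states proportional to $(1,s)$, with \textit{slopes} $s=\eps\tau_i$ and $s=-\eps/\tau_i$, respectively. Distinct literals have distinct slopes.

Consider three literals with slopes $s_1<s_2<s_3$, and put
\[
w_k:=\frac{1+s_is_j}{(s_k-s_i)(s_k-s_j)},\qquad\{i,j,k\}=\{1,2,3\}.
\]
By Lagrange interpolation, $\sum_kw_k=1$, $\sum_kw_ks_k=0$ and $\sum_kw_ks_k^2=1$. Hence the matrices $w_k(-s_k,1)^\top(-s_k,1)$ sum to the identity. All three weights are positive if $s_1s_2>-1$, $s_2s_3>-1$ and $s_1s_3<-1$. In that case we obtain a POVM whose $k$-th outcome is incompatible with the $k$-th literal and with no other. An admissible assignment can choose an outcome for it if and only if the three literals are not all true. Substituting the slopes shows that we can impose
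\begin{align*}
(\xi_i,\xi_j,\xi_k)&\ne(1,0,1)\qquad\text{whenever }\tau_i<\eps^{-2}\tau_j<\tau_k,\\
(\xi_i,\xi_j,\xi_k)&\ne(0,1,0)\qquad\text{whenever }\tau_i<\eps^{2}\tau_j<\tau_k.
\end{align*}

Both conditions hold for $4\le i<j<k$. We give Bob both POVMs for every triple in \eqref{eq:T2}--\eqref{eq:T3}. Since $\eps^{-2}<\tau_2<\eps^{-3}$, we can also give him POVMs for the clauses
\begin{equation}\label{eq:flag}
(\xi_3,\xi_1,\xi_2)\ne(1,0,1),\qquad(\xi_1,\xi_2,\xi_{t_v})\ne(0,1,0),\qquad(\xi_2,\xi_3,\xi_{f_v})\ne(1,0,1),
\end{equation}
where $v$ ranges over the vertices of $\Gamma$. Finally, Bob has one projective measurement whose first outcome annihilates the state of slope $-\eps/\tau_2$. This outcome forces $\xi_2=1$. The second outcome annihilates the state of slope $\eps\cdot\eps^{-2}\tau_2$. It is compatible with every literal, because $\eps^{-4}<\eps^{-2}\tau_2<\eps^{-5}$.

By~\eqref{eq:flag}, the vectors that satisfy all clauses and have $(\xi_1,\xi_2)=(0,1)$ are exactly the solutions in the sense of Lemma~\ref{lem:triples}. Consider the possible joint outcome formed by $\xi_1=0$ and the first outcome of Bob's projective measurement. By that lemma, it extends to an admissible assignment if and only if $\Gamma$ is 3-colorable.

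In general, a possible joint outcome prescribes consistent values for at most two variables. It extends if and only if some vector with these values satisfies all clauses. It remains to show that such a vector exists for every prescription other than $(\xi_1,\xi_2)=(0,1)$. Observe that any monotone sequence $\xi_4,\dots,\xi_N$ satisfies the clauses coming from \eqref{eq:T2}--\eqref{eq:T3}, and that any two values extend to a monotone sequence.
\begin{itemize}
\item If $\xi_2=1$ is not prescribed, put $\xi_2=0$. This satisfies all clauses in~\eqref{eq:flag}.
\item If $\xi_2=1$ is prescribed and $\xi_3=0$ is not, put $\xi_1=\xi_3=1$. This again satisfies~\eqref{eq:flag}.
\item If $\xi_2=1$ and $\xi_3=0$ are prescribed, put $\xi_1=1$ and $\xi_4=\dots=\xi_N=0$.
\end{itemize}
Hence the behavior is possibilistically local if and only if $\Gamma$ is 3-colorable. For fixed $\eps$, all numbers have $O(N)$ bits.
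\end{proof}

The table of possibilities in this proof does not depend on $\eps$, and rationality is used only to encode the measurements. The same hard tables are therefore realized by every pure two-qubit state that is entangled but not maximally entangled.

\section{Conclusion}\label{sec:conclusion}
Bounding the dimension of a quantum system does not make its nonlocality easy to detect. Projective measurements on two qubits already give a strongly $\NP$-complete membership problem, and an inverse polynomial tolerance does not remove the difficulty. With a third outcome on one side, even the pattern of impossible events on a fixed two-qubit state is hard to analyze.

Some cases are not covered. In Theorem~\ref{thm:loc}, the state is part of the input and its entanglement decreases as the instance grows. We do not know the complexity of [\textbf{LOC}] for a fixed entangled state, in particular for the maximally entangled one. Moreover, the crossing in Lemma~\ref{lem:wires} uses both dimensions of the Bloch sphere, so [\textbf{LOC}] remains open for measurements in a single plane.

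\end{document}
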